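\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title{Simpler exact and approximation algorithms for\\
packing and covering matroids via a chain of flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-fold matroid union problem one packs $k$ independent sets of
maximum total size into a matroid with integer capacities. Base packing and
base covering are special cases. Quanrud obtained a nearly linear
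approximation scheme and a subquadratic exact algorithm for this problem in
the independence oracle model, by accelerating the push-relabel method of
Frank and Mikl\'os. We give a short, self-contained proof of his push-relabel
theorem and of these running times. The algorithm keeps $k$ ordered lists and
has one operation and one invariant: certain prefixes of the lists span a
decreasing chain of flats. For $n$ elements, rank $r$ and optimum $\opt$, it
gives a $(1-\eps)$-approximation in $O(n+\opt\log(r)/\eps)$ queries. Followed
by a classical cyclic search, it gives an optimum solution in
$O(n+\opt^{3/2}\log r)$ queries. Both bounds slightly improve the original
ones.
\end{abstract}

\section{Introduction}

Many packing and covering questions in combinatorial optimization are
instances of \emph{$k$-fold matroid union}. Given a matroid with integer
capacities on its elements, we look for $k$ independent sets of maximum total
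size that use no element more often than its capacity. An optimum solution
tells us whether $k$ bases can be packed into the capacities, and whether $k$
bases can cover them. In a graph these are the questions of disjoint spanning
trees and of arboricity.

The classical algorithms use augmenting paths \cite{Edm65,RT85,Cun86,GW92}.
Frank and Mikl\'os \cite{FM12} instead adapted the push-relabel method for
maximum flow \cite{GT88}. They assign a level to every element and exchange
elements between adjacent levels. Quanrud \cite{Qua24} turned their framework
into a fast algorithm by keeping the bases sorted within each level, which
lets one find exchanges by binary search. This article shows that his
running times have a much shorter explanation, in which elements have no
levels and nothing is relabeled.

\subsection{Outline of results}

Let $n$ be the number of elements, $r$ the rank, and $\opt\le kr$ the optimum
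value. Running times are measured in independence queries. As in
\cite{Qua24}, a query on a set $S$ is taken to include $O(|S|)$ other work.
All our algorithms are deterministic and allow arbitrary integer capacities.

The main theorem of \cite[Section 3.3]{Qua24} says that bases and levels
satisfying the push-relabel invariants with any prescribed height $h$ can be
computed in $O(n+h\,\opt\log(kr))$ queries. We prove it with the bound
$O(n+h\,\opt\log r)$ (Theorem~\ref{thm:pr}).

Quanrud derives three running times for $k$-fold matroid union. The first two
are $O(n+\opt\, r\log(kr))$ for an exact solution and
$O(n+\opt\log(kr)/\eps)$ for a $(1-\eps)$-approximation. We obtain both, with
dual certificates, and with $\log r$ in place of $\log(kr)$
(Theorem~\ref{thm:union}). The third is the exact bound
\[
  O\Bigl(n+\opt\sqrt{n'\log(kr)}\Bigr),
  \qquad\text{where } n'=\min\{n+\opt\log r,\ kr\log(kr)\},
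\]
which is $\tilde O(n^{3/2})$ for unit capacities. Here we obtain
$O(n+\opt^{3/2}\log r)$ (Theorem~\ref{thm:exact}). This is never larger,
because $n'\ge\opt\log r$. Approximate base packing and covering take a few
more lines, and $O(n+\opt\log^2(r)/\eps)$ queries (Theorems~\ref{thm:pack}
and~\ref{thm:cover}). We do not revisit the applications in \cite{Qua24} to
graphs, reinforcement and real capacities.

We know of no other proof of these bounds. Independently of \cite{Qua24},
Blikstad, Mukhopadhyay, Nanongkai and Tu \cite{BMNT23} used blocking flows to
solve the unit-capacity problem in
$\tilde O(n+kr\sqrt{\min\{n,kr\}}+k\min\{n,kr\})$ queries to a dynamic
\emph{rank} oracle. Terao \cite{Ter23} treats the union of $k$ different
matroids, with bounds that are at least $kn$. There are also simple auction
algorithms for approximate matroid intersection \cite{BT25,HK26}. That of
Huang and Kobayashi uses $\tilde O(1/\eps^2)$ independence queries per
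element, but the standard reduction from $k$-fold union creates $kn$ elements.

\subsection{Discussion and overview of technical ideas}

\paragraph{One chain.}
Let $B_{i,\ge j}$ be the part of the $i$th base that was inserted at level
$j$ or higher. The algorithm of \cite{Qua24} maintains three invariants from
\cite{FM12}, one of which implies that $B_{k,\ge j}$ spans $B_{1,\ge j+1}$.
It also maintains a fourth, that $B_{i,\ge j}$ spans $B_{i+1,\ge j}$. Our
starting point is that these are parts of a single statement. If the pair
$(i,j)$ is numbered $t=jk+i$, then the spans form one decreasing chain
$F_1\supseteq F_2\supseteq\cdots$.

We keep this chain and discard the rest of the framework. Our operation is
Quanrud's greedy insertion, rewritten for the chain: put an element into the
first flat that misses it. One checks directly that this raises the rank of
that flat by one and changes no other flat. This one observation proves the
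invariant and bounds the number of operations. It replaces three steps of the
original proof: the analysis of pushes and relabels quoted from \cite{FM12},
the proof that greedy insertion simulates them, and the proof that the bases
stay sorted. A chain has at most $r+1$ distinct flats, which is why $k$
disappears from the logarithm. The dual solutions come from the usual
pigeonhole arguments over levels, as in \cite{FM12,Qua24}.

Decreasing chains of flats already occur in Edmonds' proof of the covering
theorem \cite{Edm65}. Ejecting the least preferred member of a circuit is
also the basic step of the auction in \cite{HK26}. We borrow the word
``bump'' from Schensted's insertion algorithm \cite{Sch61}.

\paragraph{Augmenting paths.}
For the subquadratic bound we follow \cite{Qua24} in computing a good
approximation and then augmenting, a trade-off that goes back to
\cite{HK73}. The augmentation in \cite{Qua24} needs a sorted starting
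packing, a sparsification step, a recursive search that keeps the visited
elements sorted, and a procedure that removes chords from the path. None of
these is necessary. The cyclic scanning of Roskind and Tarjan \cite{RT85} and
Gabow and Westermann \cite{GW92} tests a member of the $i$th set only against
the $(i+1)$st, and it retains what failed searches have found (their
``clumps''). Combined with the binary search of \cite{Ngu19,CLSSW19}, it is
already fast enough. The search is theirs, and we include a full proof of the
version we need.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:chain} proves the
main theorem. Section~\ref{sec:pc} treats base packing and covering, and
Section~\ref{sec:aug} proves the subquadratic bound.

\section{Preliminaries}\label{sec:prelim}

The input is a matroid of rank $r\ge1$ on a set $\N$ of $n$ elements,
positive integer capacities $u(e)$, and an integer $k\ge1$. The greedy
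algorithm finds $r$ in $n$ queries. A \emph{flat} is a set $S$ with
$S=\spn(S)$. We write $u(S)=\sum_{e\in S}u(e)$ and $[k]=\{1,\dots,k\}$, and
$\log x$ stands for $\max\{1,\log_2x\}$.

We think of each element $e$ as $u(e)$ parallel \emph{copies}. The copies are
never written out; a counter records how many are unused. A set of copies is
independent if they belong to distinct elements and those elements are
independent. A copy lies in a flat if its element does.

A \emph{packing} $I$ consists of $k$ disjoint independent sets of copies
$I_1,\dots,I_k$. Its size is $|I|=\sum_i|I_i|$, and $\opt$ is the maximum
size.\footnote{In \cite{Qua24} one maximizes $\sum_e\min\{u(e),x(e)\}$ over
$k$ bases, where $x(e)$ counts the bases containing $e$. This is the same
problem: extend the independent sets to bases, or drop the surplus elements
from the bases. Lemma~\ref{lem:bases} carries out the extension.} A copy is
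\emph{free} if it is in no $I_i$. We store each $I_i$ as an ordered list and
read the indices of lists modulo $k$, so that $I_{t+k}=I_t$.

The dual problem \cite{NW67} is to minimize $D(S)=k\rank(S)+u(\N\setminus S)$.
For any packing $I$ and flat $S$, counting the copies outside $S$ gives
\begin{equation}\label{eq:gap}
  D(S)-|I|=\sum_{i=1}^k\bigl(\rank(S)-|I_i\cap S|\bigr)
  +\#\{\text{free copies outside }S\}.
\end{equation}
Every term on the right is nonnegative, so $|I|\le\opt\le D(S)$.

Beyond the basic properties of rank and span we need only the following
textbook fact (see \cite[Chapter 39]{Sch03}).

\begin{fact}\label{fact}
Let $J$ be independent and $J+x$ dependent. Then $J+x$ contains a unique
circuit $C$. A subset $P\subseteq J$ spans $x$ if and only if
$C\subseteq P+x$. For each $y\in C$, the set $J+x-y$ is independent and has
the same span as $J$.
\end{fact}

If $J+x$ is listed in any order, then its shortest dependent prefix ends at
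the last entry of $C$. Binary search therefore finds this entry in
$O(\log r)$ queries \cite{Ngu19,CLSSW19}.

\section{Chains of flats with integer capacities}\label{sec:chain}

We first define the structure that the algorithm maintains, then show that it
certifies optimality, and then compute it.

\subsection{Components of the framework}

\begin{definition}
A \emph{chain of height $h\ge 1$} consists of a packing $I_1,\dots,I_k$ and
integers $\lambda_1,\lambda_2,\dots$ with $0\le\lambda_t\le|I_t|$, where
$\lambda_t=|I_t|$ for $t\le k$ and $\lambda_t=0$ for $t>hk$. Let $P_t$ be the
set of the first $\lambda_t$ entries of the list $I_t$, and let
$F_t=\spn(P_t)$. We require that
\begin{equation}\label{eq:chain}
  F_1\supseteq F_2\supseteq F_3\supseteq\cdots.
\end{equation}
The chain is \emph{complete} if every free copy lies in $F_{hk}$.
\end{definition}

In words, we go around the $k$ lists $h$ times and take a prefix at each
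visit, so that each prefix spans the next. Since $\lambda_t=\rank(F_t)$, we
have $r\ge\lambda_1\ge\lambda_2\ge\cdots$.

\subsection{Optimality via complete chains}

\begin{lemma}\label{lem:opt}
In a complete chain of height $h$, some $j\in[h]$ has
$D(F_{jk})\le(1+1/h)|I|$. If $h>r$, then some $j\in[h]$ has $D(F_{jk})=|I|$.
\end{lemma}

\begin{proof}
For $j\in[h]$, the flat $F_{jk}$ contains all free copies. For each
$i\in[k]$ it also contains the prefix $P_{jk+i}$ of $I_i$. Hence
\eqref{eq:gap} gives
\begin{equation}\label{eq:delta}
  D(F_{jk})-|I|\le\sum_{i=1}^k(\lambda_{jk}-\lambda_{jk+i})
  \le\sum_{i=1}^k(\lambda_{(j-1)k+i}-\lambda_{jk+i}).
\end{equation}
Summed over $j\in[h]$, the right side telescopes to
$\lambda_1+\dots+\lambda_k=|I|$. So for some $j$ it is at most $|I|/h$.

If $h>r$, then the $h+1$ integers
$r\ge\lambda_k\ge\lambda_{2k}\ge\dots\ge\lambda_{(h+1)k}\ge 0$ are not all
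distinct. Thus $\lambda_{jk}=\lambda_{(j+1)k}$ for some $j\in[h]$, and for
this $j$ the middle sum in \eqref{eq:delta} is zero.
\end{proof}

\subsection{A simpler algorithm}

\begin{theorem}\label{thm:chain}
For any $h\ge1$, a complete chain of height $h$ can be computed in
$O(n+h\,\opt\log r)$ independence queries.
\end{theorem}

Start with empty lists and all $\lambda_t=0$. As long as some free copy $x$
lies outside $F_{hk}$, do the following.

\begin{quote}
\emph{Inserting a free copy $x\notin F_{hk}$:}
\begin{enumerate}
\item Find the least index $t$ with $x\notin F_t$.
\item Put $x$ into the list $I_t$ directly after $P_t$, and increase
  $\lambda_t$ by one.
\item If the list is now dependent, remove the last entry $y$ of its circuit.
  We say that $y$ is \emph{bumped}; it becomes free.
\end{enumerate}
\end{quote}

\begin{lemma}\label{lem:insert}
An insertion keeps the lists independent, replaces $F_t$ by $\spn(P_t+x)$,
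and changes no other $F_s$. The result is again a chain of height $h$.
\end{lemma}

\begin{proof}
All symbols refer to the state before the insertion. Note that $t\le hk$.
Only the prefixes $P_s$ with $s\equiv t\pmod k$ can be affected.

If $t\le k$, then $P_t=I_t$. So $x$ is appended to the list, the list stays
independent, and no prefix other than $P_t$ changes.

Let $t>k$. Then $P_{t-k}$ spans $x$, so $I_t+x$ contains a circuit $C$. As
$P_t+x$ is independent, the last entry $y$ of $C$ comes after $x$. Hence
$P_t$ becomes $P_t+x$, and the prefixes $P_s$ with $s>t$ are untouched. Now
let $s<t$ with $s\equiv t$. Then $P_s$ spans $x$ by the choice of $t$, so
$C\subseteq P_s+x$. Thus $P_s$ becomes $P_s+x-y$, which by Fact~\ref{fact} is
independent and still spans exactly $F_s$. For the smallest such $s$, this
prefix is the whole list.

In both cases \eqref{eq:chain} is preserved, since $F_t$ only grows, and for
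$t>1$ we have $P_t+x\subseteq F_{t-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Each insertion increases $\sum_t\lambda_t$ by one, and
\[
  \sum_t\lambda_t\le h(\lambda_1+\dots+\lambda_k)\le h\,\opt.
\]
So we reach a complete chain after at most $h\,\opt$ insertions. It remains
to find $x$, $t$ and $y$ quickly.

To find $x$, keep a stack that initially holds all of $\N$. If the top
element has a free copy outside $F_{hk}$, which one query decides, insert
that copy and push the element of the bumped copy, if any. Otherwise pop the
stack. As $F_{hk}$ never shrinks, every element with a free copy outside
$F_{hk}$ is on the stack. There are at most $n+h\,\opt$ pops.

To find $t$, let $\tau(\rho)$ be the least $s$ with $\lambda_s\le\rho$, for
$0\le\rho\le r$. Either $t=1$ or $F_t\subsetneq F_{t-1}$, and so
$t=\tau(\lambda_t)$. By \eqref{eq:chain}, a binary search among
$\tau(r)\le\dots\le\tau(0)$ finds $t$ in $O(\log r)$ queries. The insertion
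changes the table $\tau$ only at the old value of $\lambda_t$, where $t$
becomes $t+1$.

Finally, $y$ is found in $O(\log r)$ queries as described after
Fact~\ref{fact}.\footnote{The other work is dominated by the queries. Step 3
begins with a query on the whole list, which pays for shifting its entries.
Only the nonempty lists and the nonzero $\lambda_t$ are stored.}
\end{proof}

\subsection{Putting it all together}

\begin{theorem}\label{thm:union}
A packing $I$ and a flat $S$ with $|I|=D(S)=\opt$ can be computed in
$O(n+\opt\,r\log r)$ independence queries. For $\eps\in(0,1)$, a packing $I$
and a flat $S$ with $D(S)\le(1+\eps)|I|$ can be computed in
$O(n+\opt\log(r)/\eps)$ queries. In the latter case $|I|\ge(1-\eps)\opt$ and
$D(S)\le(1+\eps)\opt$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:chain} and Lemma~\ref{lem:opt} with $h=r+1$ or
$h=\lceil1/\eps\rceil$. The index $j$ can be read off from the numbers
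$\lambda_t$, and $n$ more queries list the elements of $S=F_{jk}$.
\end{proof}

This settles the optimization problem. To recover the main theorem of
\cite{Qua24} in its original form, we translate a complete chain into bases
and levels.

\begin{lemma}\label{lem:bases}
Suppose that $I_1$ is a base and $\spn(I_1)\supseteq\dots\supseteq\spn(I_k)$,
as is the case in a complete chain. Then bases $B_i\supseteq I_i$ can be
computed in $O(\opt)$ queries.
\end{lemma}

\begin{proof}
In a complete chain $F_1$ contains all lists and all free copies, so $I_1$ is
indeed a base. Put $B_1=I_1$. Given $B_i$, greedily extend $I_{i+1}$ by
entries of $I_i$ to a basis $J$ of $\spn(I_i)$, using $|I_i|$ queries. Then
$B_{i+1}=(B_i\setminus I_i)\cup J$ is a base. The sets $B_i\setminus I_i$ are
nested, so they can be stored as prefixes of a single list.
\end{proof}

Below, the bases are viewed as subsets of $\N$. Conditions (I)--(III) are the
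push-relabel invariants of \cite{FM12,Qua24}, and $\ell_i(e)$ plays the role
of the level at which $e$ entered $B_i$.

\begin{theorem}\label{thm:pr}
For any $h\ge1$, in $O(n+h\,\opt\log r)$ independence queries one can compute
bases $B_1,\dots,B_k$, levels $\ell:\N\to\mathbb{Z}_{\ge0}$, and integers
$0\le\ell_i(e)\le\ell(e)$ for $e\in B_i$, such that:
\begin{enumerate}
\item[\textup{(I)}] every element $e$ in more than $u(e)$ bases has
  $\ell(e)=0$;
\item[\textup{(II)}] for all $i\in[k]$ and $j\ge0$, the set
  $B_{i,\ge j}=\{e\in B_i:\ell_i(e)\ge j\}$ spans $\{e:\ell(e)>j\}$;
\item[\textup{(III)}] every element $e$ in fewer than $u(e)$ bases has
  $\ell(e)\ge h$.
\end{enumerate}
\end{theorem}

\begin{proof}
Compute a complete chain of height $h$ and extend its lists to bases. For
$e\in B_i$, let $\ell_i(e)$ be the largest $j\ge0$ such that $P_{jk+i}$
contains a copy of $e$, or $0$ if there is none. This is less than $h$. Let
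$\ell(e)=h$ if $e$ has a free copy, and otherwise let $\ell(e)$ be the
largest of the numbers $\ell_i(e)$. By \eqref{eq:chain} and completeness,
\begin{equation}\label{eq:level}
  \ell(e)>j\quad\text{implies}\quad e\in F_{(j+1)k}.
\end{equation}
Now (II) holds because $B_{i,\ge j}$ contains $P_{jk+i}$, which spans
$F_{(j+1)k}$. An element $e$ in fewer than $u(e)$ bases has a free copy,
which gives (III). An element $e$ in more than $u(e)$ bases lies in some
$B_i\setminus I_i$. It is then outside $F_i$, hence outside $F_k$, and
\eqref{eq:level} with $j=0$ gives (I).
\end{proof}

\section{Base packing and covering}\label{sec:pc}

There is a packing of $k$ bases exactly when $\opt=kr$, and a covering by $k$
bases exactly when $\opt=u(\N)$. So the exact problems are instances of
$k$-fold union. In the approximate problems the error is in the number of
bases. As in \cite{Qua24}, we handle this with a logarithmic factor in the
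height. Recall that in a complete chain, for each $j\in[h]$, the flat
$F_{jk}$ contains all free copies and at least $\lambda_{(j+1)k}$ entries of
every list.

\subsection{Packing}

Every base has at least $r-\rank(S)$ elements outside $S$. The second outcome
below therefore rules out a packing of $(1+\eps)k$ bases.

\begin{theorem}\label{thm:pack}
For $\eps\in(0,1)$, in $O(n+\opt\log^2(r)/\eps)$ independence queries one can
compute either a packing of $k$ bases or a flat $S$ with
$u(\N\setminus S)<(1+\eps)k(r-\rank(S))$.
\end{theorem}

\begin{proof}
Compute a complete chain of height $h=O(\log(r)/\eps)$ with $(1+\eps)^h>r$.
If $\lambda_k=r$, then all lists are bases. Otherwise the numbers
$d_j=r-\lambda_{jk}$ lie between $1$ and $r$ for all $j\ge1$, so
$d_{j+1}<(1+\eps)d_j$ for some $j\in[h]$. For $S=F_{jk}$ we get
$u(\N\setminus S)=\sum_i|I_i\setminus S|\le kd_{j+1}<(1+\eps)kd_j$.
\end{proof}

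\subsection{Covering}

Every base has at most $\rank(S)$ elements in $S$. The second outcome below
therefore rules out a covering by $(1-\eps)k$ bases.

\begin{theorem}\label{thm:cover}
For $\eps\in(0,1)$, in $O(n+\opt\log^2(r)/\eps)$ independence queries one can
compute either $k$ bases that contain each element $e$ at least $u(e)$ times,
or a flat $S$ with $u(S)>(1-\eps)k\rank(S)$.
\end{theorem}

\begin{proof}
Compute a complete chain of height $h=O(\log(r)/\eps)$ with
$(1-\eps)^{h-1}r<1$. If no copy is free, extend the lists to bases. Otherwise
$u(F_{jk})>k\lambda_{(j+1)k}$ for all $j\in[h]$, so it suffices to find
$j\in[h]$ with $\lambda_{(j+1)k}\ge(1-\eps)\lambda_{jk}$. If no $j<h$
qualifies, then $\lambda_{hk}\le(1-\eps)^{h-1}r<1$. Hence $\lambda_{hk}=0$,
and $j=h$ qualifies.
\end{proof}

\section{Faster exact algorithms via cyclic scanning}\label{sec:aug}

When $r$ is large, it is better to stop at a small height and add the missing
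copies one at a time.

\begin{lemma}\label{lem:aug}
Given any packing of size $\opt-\Delta$, a maximum packing and a flat $S$
with $D(S)=\opt$ can be computed in $O(n+(\Delta+1)\opt\log r)$ independence
queries.
\end{lemma}

\begin{theorem}\label{thm:exact}
A maximum packing of $k$ independent sets and a minimum dual solution can be
computed in $O(n+\opt^{3/2}\log r)$ independence queries.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:opt}, the packing in a complete chain of height $1$ has a
size $v$ with $\opt/2\le v\le\opt$. Compute $v$, and then a complete chain of
height $h=\lceil\sqrt v\,\rceil$. Its packing has
$\Delta\le\opt/h=O(\sqrt{\opt})$, again by Lemma~\ref{lem:opt}. Now apply
Lemma~\ref{lem:aug}.
\end{proof}

We turn to Lemma~\ref{lem:aug}. For $k=1$ a greedy base and $S=\N$ will do,
so assume $k\ge2$.

\subsection{The search}

The following is the cyclic scanning of \cite{RT85,GW92}. Entries of the
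lists may be \emph{marked}, and initially none is. At the start of a search,
the \emph{target} of each entry of $I_i$ is defined to be the list $I_{i+1}$,
and the target of a free copy is $I_1$.

\begin{quote}
\emph{Searching from a free copy $x_0$:} Start a queue with $x_0$. Scan each
$x$ in the queue in turn as follows, where $J$ is the target of $x$.
\begin{enumerate}
\item If $J+x$ is dependent, let $C_x$ be its circuit. Mark every unmarked
  entry of $C_x-x$, append it to the queue, and call $x$ its \emph{parent}.
\item If $J+x$ is independent, the search \emph{succeeds}. Move $x$ to its
  target, then move the parent of $x$ to its own target, and so on, ending
  with $x_0$. Erase the marks made by this search, and stop.
\end{enumerate}
If the queue runs out, the search \emph{fails}, and its marks are kept.
\end{quote}

The algorithm takes the elements $e\in\N$ one at a time. It searches from
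free copies of $e$ until none is left or a search fails.

\subsection{Analysis of the search}

\begin{lemma}\label{lem:success}
A successful search keeps the lists independent. It adds $x_0$ to the packing
and frees no copy.
\end{lemma}

\begin{proof}
The second statement is clear, and the first move is safe by the test in
step 2. Suppose that all moves so far were safe, that $y$ has just moved, and
that its parent $x$ is next. Let $J$ be the target of $x$ as it was just
before $y$ left it. The entries that moved before $y$ are descendants of $y$.
They were still unmarked when the scan of $x$ ended, so none of them is in
$C_x-x$. Thus $C_x\subseteq J+x$. Since $J$ is independent and $y\in C_x$,
Fact~\ref{fact} shows that $J-y+x$ is independent, with the same span as $J$.
\end{proof}

\begin{lemma}\label{lem:fail}
At termination, let $M_i$ be the set of marked entries of $I_i$, and let
$S=\spn(M_1)$. Then $D(S)=|I|$.
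\end{lemma}

\begin{proof}
An entry marked by a failed search is never queued again, so it keeps its
mark and stays in its list. Each entry of $M_i$ was scanned in a failed
search and is therefore spanned by $M_{i+1}$. Hence
\[
  \spn(M_1)\subseteq\spn(M_2)\subseteq\dots\subseteq\spn(M_k)
  \subseteq\spn(M_1).
\]
So every $M_i$ is a basis of $S$, and $|I_i\cap S|=\rank(S)$. If an element
still has a free copy, then a search from one of its copies failed, and so
$M_1$ spans it. Thus all terms on the right of \eqref{eq:gap} vanish.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:aug}]
By Lemmas~\ref{lem:success} and~\ref{lem:fail}, the final packing and $S$ are
optimal. To implement the search, keep the marked entries at the front of
each list in the order they were marked, and put moved entries at the back of
their targets. In step 1, as long as the marked prefix of $J$ does not span
$x$, the last entry of $C_x-x$ is unmarked. We find it by binary search, mark
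it, and shift it to the end of the marked prefix. A search that marks $m$
entries thus takes $O(1+m\log r)$ queries.

At most $n$ searches fail, and together they mark at most $\opt$ entries.
Exactly $\Delta$ searches succeed, and each marks at most $\opt$ entries.
Listing $S$ takes $n$ more queries.
\end{proof}

Theorem~\ref{thm:exact} can also return bases. By the proof of
Lemma~\ref{lem:success}, a successful search changes only the span of the
list that receives the first move. If $I_1$ is a base, this list is some
$I_i$ with $1<i\le k$, and it receives an entry of $I_{i-1}$. So the
hypothesis of Lemma~\ref{lem:bases}, which holds for the initial chain, still
holds at termination.

\end{document}
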